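# Brownian approximation and two-sided polynomial deviation bounds for recurrent Harris processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a strong Markov process in continuous time which has an irreducible skeleton and satisfies the polynomial drift condition of Douc, Fort and Guillin (2009), with Lyapunov function $V$ and exponent $p>2$. For every bounded $f$ we construct a Brownian motion $W$ such that
$$E_x\sup_{s\le t}\Big|\int_0^s (f(X_u)-\mu(f))\,du-\sigma W_s\Big|^p\le K\|f\|_\infty^p\,(t+V(x)),\qquad t\ge0 .$$
Here $\mu$ is the invariant measure, $\sigma^2$ is the asymptotic variance, and $K$ does not depend on $f$, $t$ or $x$. We deduce upper and lower deviation bounds consisting of an exact Gaussian tail and a polynomial remainder. Unbounded functions and exponents $1<p\le2$ are treated as well. An example shows that the order $t+V(x)$ cannot be improved.

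*Key words:* Harris recurrence, drift condition, deviation inequality, strong approximation.

*MSC 2020:* 60J55, 60F10, 60F17, 60J25.

## 1 Introduction

Let $X$ be a positive Harris recurrent Markov process in continuous time with invariant probability $\mu$. For $f\in L^1(\mu)$ put
$$A_t=\int_0^t\big(f(X_s)-\mu(f)\big)\,ds .$$
The ergodic theorem gives $A_t/t\to0$. We study the deviations of $A_t$ at finite times under a polynomial drift condition of the type $\mathcal AV\le-cV^{1-1/p}+b1_B$, with $p>1$. Under this condition, and assuming transition densities, Löcherbach and Loukianova (2011, Theorem 5.2) proved that for $t\ge1$ and $0<\varepsilon<\|f\|_\infty$,
$$P_x(|A_t|>\varepsilon t)\le K\,V(x)\,t^{-(p-1)}\big(\|f\|_\infty/\varepsilon\big)^{\max(p,\,2p-2)}. \tag{1.1}$$

Write $\Psi(z)$ for the probability that a standard normal variable exceeds $z$ in absolute value. Under weaker hypotheses we show that, for $p>2$, $t>0$ and $0<\delta<\varepsilon$,
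$$\Psi\Big(\frac{(\varepsilon+\delta)\sqrt t}{\sigma}\Big)-R\le P_x(|A_t|\ge\varepsilon t)\le\Psi\Big(\frac{(\varepsilon-\delta)\sqrt t}{\sigma}\Big)+R,\qquad R=K\|f\|_\infty^p\,\frac{t+V(x)}{(\delta t)^p}. \tag{1.2}$$
Here $\sigma^2$ is the asymptotic variance, which may be small or zero. This inequality implies (1.1). It is a special case of a comparison between the whole path of $A$ and that of a Brownian motion, which also covers functions dominated by a power of $V$.

We first compare (1.2) with the known deviation bounds in the polynomial regime. These concern stationary sequences. Rio (2000) proved a Fuk–Nagaev inequality under strong mixing. For bounded functions of Markov chains with mixing rate $n^{1-p}$, $p>2$, Dedecker, Gouëzel and Merlevède (2018) bounded the probability that the partial sums reach $y$ before time $n$ by
$$\kappa ny^{-p}+\kappa\exp\big(-y^2/(\kappa n)\big),$$
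where $\kappa$ is unrelated to the variance. Dedecker, Merlevède and Rio (2023) brought in the true variance, through a factor $\exp(-y^2/(16n\sigma^2))$, with a remainder which is at best of order $ny^{-4}$. In (1.2) we have the exact Gaussian tail and the right remainder together, for every $p>2$. The bound is also two-sided and has the optimal dependence on the starting point. For the law of a weakly dependent sum at one fixed time, see also the non-uniform Berry–Esseen bounds and moderate deviation results of Jirak (2026a, b).

The second line of earlier work is strong approximation. For independent summands, Sakhanenko (1985) bounded the $p$-th moment of the maximal approximation error by the sum of the $p$-th moments of the summands. Under dependence, the almost sure rate $o(n^{1/p})$ was reached by Berkes, Liu and Wu (2014) for functions of i.i.d. sequences, and by Cuny, Dedecker and Merlevède (2018) for classes of random iterates. Merlevède and Rio (2015) and Bashtova and Shashkin (2020) obtained optimal rates when there are independent regeneration cycles.

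The cycles of a general Harris process are only one-dependent. In that setting the almost sure rate of Pengel and Bierkens (2021) is at best $t^{1/4}\log t$. For general Harris chains, Dedecker, Merlevède and Rio (2023) bound the $L^2$ norm of the error by $n^{1/p}(\log n)^{1/2-1/p}$, for $2<p\le4$. We obtain $t^{1/p}$ in $L^p$, for all $p>2$ and with no logarithm. To our knowledge, Sakhanenko's inequality was not previously known for general Harris processes. Several of the papers above also cover non-irreducible models, which we do not treat. We also make no claim of an almost sure rate $o(t^{1/p})$.

Our proof uses no regeneration times. We cut $[0,t]$ into deterministic blocks of length about $t^{1/p}$, a scale also used by Dedecker, Gouëzel and Merlevède (2018). Following the coupling idea of Berbee (1979), we replace the positions at the endpoints of the blocks by independent variables. The drift condition shows that the number of failures of this coupling stays bounded in $L^p$. After the replacement, each block integral depends on two consecutive terms of an i.i.d. sequence. For such sums we adapt a device of Berkes, Liu and Wu (2014): condition on every third term and apply Sakhanenko's theorem twice.

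Section 2 gives the assumptions and their first consequences. Section 3 describes the coupling, and Section 4 bounds the moments of the approximation error. The deviation inequality is stated and proved in Section 5. Section 6 contains two examples, the second of which shows optimality. The appendix collects the inequalities for sums that we use and compares our assumptions with those behind (1.1).

## 2 Drift condition, Harris recurrence and mixing

Throughout, $X$ is a strong Markov process with càdlàg paths in a locally compact Polish space $E$, with semigroup $(P_t)$. We write $\|\pi-\pi'\|_{TV}=\sup_F|\pi(F)-\pi'(F)|$. A set $B$ is *petite* if $\int P_t(x,\cdot)\,a(dt)$, $x\in B$, are bounded below by one non-zero measure, for some probability $a$ on $\mathbb R_+$.

**Assumption 2.1.** Some skeleton is irreducible. That is, there are $h>0$ and a non-zero measure $\psi$ such that $\sum_{k\ge1}P_{kh}(x,F)>0$ for all $x$ whenever $\psi(F)>0$.

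**Assumption 2.2.** There are a closed petite set $B$, a continuous function $V:E\to[1,\infty)$ and constants $b,c>0$, $0<\alpha<1$ such that, for all $s\ge0$ and $x\in E$,
$$E_xV(X_s)+c\,E_x\int_0^sV^\alpha(X_u)\,du\le V(x)+b\,E_x\int_0^s1_B(X_u)\,du. \tag{2.1}$$

**Remark 2.3.** Löcherbach and Loukianova (2011) impose Assumption 2.2 together with jointly measurable transition densities. Proposition 7.4 shows that Assumption 2.1 then holds automatically.

We fix $0\le\eta<\alpha$ and put
$$p=\frac1{1-\alpha},\qquad q=\frac1{1-\alpha+\eta}\in(1,p],\qquad |f|_\eta=\sup_E\frac{|f|}{V^\eta}.$$
Bounded functions correspond to $\eta=0$ and $q=p$. We often use the identities $p-1=p\alpha$, $1/q=1/p+\eta$ and $1-1/q=\alpha-\eta$. Constants $C$ and $K$ may depend on the process, on the data in the assumptions and on $\eta$. They never depend on $f$, on the time horizon or on the initial law.

Replacing $B$ by $B\cap\{V^\alpha\le2b/c\}$ and $c$ by $c/2$, we may assume that $V$ is bounded on $B$. We then quote two results of Douc, Fort and Guillin (2009), namely Proposition 3.1 and Theorem 3.2 (3.9 and 3.10 in the arXiv version).

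- Under Assumption 2.2, $X$ is positive Harris recurrent and $\mu(V^\alpha)<\infty$.
- If Assumption 2.1 also holds, then
$$\int_0^\infty s^{p-1}\|P_s(x,\cdot)-P_s(y,\cdot)\|_{TV}\,ds\le C\,(V(x)+V(y)). \tag{2.2}$$

Both assumptions are in force unless stated otherwise. Put $d_s(x)=\|P_s(x,\cdot)-\mu\|_{TV}$ and $\beta(s)=\mu(d_s)$. Both are non-increasing in $s$.

**Lemma 2.4.** *We have*
$$d_s(x)\le CV^\alpha(x)s^{1-p},\qquad \beta(s)\le Cs^{1-p},\qquad \int_0^\infty s^{p-2}\beta(s)\,ds<\infty .$$

*Proof.* Let $w=V(x)+V(y)$. Bound the total variation distance by $1$ for $s\le w^{1/p}$ and use (2.2) for larger $s$. This gives
$$\int_0^\infty s^{p-2}\|P_s(x,\cdot)-P_s(y,\cdot)\|_{TV}\,ds\le Cw^{\alpha}.$$
Integrating against $\mu(dy)$ yields $\int_0^\infty s^{p-2}d_s(x)\,ds\le CV^\alpha(x)$. The three claims follow by monotonicity and by integrating in $x$. ∎

The next lemma controls the contribution of large values of $V$. It is a moment computation of Kac's type. For $T\ge1$ let
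$$\varphi_T=V^\alpha\,(V+T)^{\eta-\alpha}.$$

**Lemma 2.5.** *For all $x$ and $T\ge1$,*
$$E_x\Big(\int_0^T\varphi_T(X_s)\,ds\Big)^q\le C\,(T+V(x)).$$

*Proof.* Let $\varphi=\varphi_T\wedge M$ and $J=\int_0^T\varphi(X_s)\,ds$. Put $m=\sup_xE_xJ^q/(T+V(x))$, which is finite. We have
$$J^q=q\int_0^T\varphi(X_s)\Big(\int_s^T\varphi(X_u)\,du\Big)^{q-1}ds .$$
The Markov property, Jensen's inequality and (2.1) give
$$E_xJ^q\le q\,m^{1-1/q}E_x\int_0^T\big(\varphi\cdot(T+V)^{\alpha-\eta}\big)(X_s)\,ds\le q\,m^{1-1/q}\,\frac{V(x)+bT}{c}.$$
Hence $m^{1/q}\le q\max(1,b)/c$. Let $M\to\infty$. ∎

### 2.1 Covariances and asymptotic variance

Let $\chi\in L^2(\mu)$ with $|\chi|\le CV^\eta$, and put $\gamma_\chi(s)=\mathrm{Cov}_\mu(\chi(X_0),\chi(X_s))$. Let $Q_\chi$ be the generalised inverse of $z\mapsto\mu(|\chi|>z)$, and let $\rho(u)$ be the Lebesgue measure of $\{s:\beta(s)>u\}$. By Lemma 2.4 and $\mu(V^\alpha)<\infty$,
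$$\|\rho\|_{L^{p\alpha}(0,1)}+\|Q_\chi\|_{L^{\alpha/\eta}(0,1)}\le C,\qquad\rho(u)\le Cu^{-1/(p\alpha)},\qquad Q_\chi(u)\le Cu^{-\eta/\alpha}. \tag{2.3}$$

The covariance inequality of Rio (2000, Théorème 1.1) gives $|\gamma_\chi(s)|\le4\int_0^{\beta(s)}Q_\chi^2$. Therefore, for $0\le a<a'\le\infty$,
$$\int_a^{a'}|\gamma_\chi(s)|\,ds\le4\int_0^{\beta(a)}(a'\wedge\rho(u))\,Q_\chi^2(u)\,du. \tag{2.4}$$
Since $\frac1{p\alpha}+\frac{2\eta}\alpha=1-\frac{1-2/q}\alpha$, Hölder's inequality shows that for $q\ge2$,
$$\int_0^a\rho\,Q_\chi^2\le C\,a^{(1-2/q)/\alpha},\qquad 0<a\le1. \tag{2.5}$$
For $q>2$, this also follows from the pointwise bounds in (2.3) alone.

For $q>2$ we may thus define
$$\sigma^2(f)=2\int_0^\infty\gamma_f(s)\,ds=\lim_{t\to\infty}t^{-1}E_\mu A_t^2 .$$
The second expression shows that $\sigma(\cdot)$ is a seminorm which vanishes on constants. Moreover $\sigma(f)\le C|f|_\eta$. **We write $\sigma=\sigma(f)$ if $q>2$, and $\sigma=0$ if $q\le2$.**

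## 3 Coupling with an independent skeleton

Fix $f$ with $|f|\le V^\eta$, a level $T\ge1$ and a length $L$ with $T^{1/p}/2\le L\le T^{1/p}$. Put
$$\lambda=T^{1/q},\qquad g=f1_{\{V\le T\}}-\mu(f1_{\{V\le T\}}),\qquad \tilde f=f1_{\{V>T\}}.$$
Then $|g|\le\min(2T^\eta,CV^\eta)$, so the integral of $g(X_s)$ over an interval of length $L$ is at most $2\lambda$ in absolute value. By Lemma 2.4,
$$\beta(L)\le CL/T\le CT^{-\alpha}. \tag{3.1}$$

By disintegration there is a measurable function $G:E\times E\times[0,1]\to[-2\lambda,2\lambda]$ with the following property. For every $y$, if $\xi\sim P_L(y,\cdot)$ and $U$ is an independent uniform variable, then $(\xi,G(y,\xi,U))$ has the law of $(X_L,\int_0^Lg(X_s)\,ds)$ under $P_y$. We make the following construction.

1. Start from a pair $(\xi_0,\xi_0')$ with $\xi'_0\sim\mu$.
2. Given the past, draw $(\xi_j,\xi_j')$ from a maximal coupling of $P_L(\xi_{j-1},\cdot)$ and $\mu$, chosen measurably in $\xi_{j-1}$. The conditional probability of $\{\xi_j\ne\xi_j'\}$ is then $d_L(\xi_{j-1})$.
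3. Take i.i.d. uniform variables $U_j$, independent of all the rest, and set
$$Y_j=G(\xi_{j-1},\xi_j,U_j),\qquad Y_j'=G(\xi'_{j-1},\xi'_j,U_j).$$

By the Markov property, $(\xi_j,Y_j)_{j\ge1}$ has the law of $\big(X_{jL},\int_{(j-1)L}^{jL}g(X_s)\,ds\big)_{j\ge1}$. The $\xi_j'$ are i.i.d. with law $\mu$, because their conditional law given the past is always $\mu$. In particular, the law of $(Y_j')$ does not depend on $\xi_0$.

**Proposition 3.1.**

*(a) If $\xi_0=\xi_0'\sim\mu$, then $P(Y_j\ne Y_j'\text{ for some }j\le k)\le k\beta(L)$.*

*(b) If $\xi_0=x$ and $T=nL$ for an integer $n$, then*
$$\Big\|\sum_{j=1}^n|Y_j-Y_j'|\Big\|_q\le C\,(T+V(x))^{1/q}.$$

*Proof.* Part (a) is a union bound. For (b), put
$$I_j=1_{\{\xi_j\ne\xi_j'\}},\qquad N_k=\sum_{j=1}^kI_j,\qquad\tilde N_k=\sum_{j=1}^kd_L(\xi_{j-1}).$$
Then $\sum_{j\le n}|Y_j-Y_j'|\le4\lambda(1+2N_n)$.

**1.** We have $N_n^q\le q\sum_{j\le n}I_j(1+N_{j-1})^{q-1}$. Conditioning each term on the past gives $EN_n^q\le qE[\tilde N_n(1+N_n)^{q-1}]$. By Hölder's inequality,
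$$\|N_n\|_q\le1+q2^{q-1}\|\tilde N_n\|_q .$$

**2.** For $s\le L/2$, convexity and monotonicity give $d_L(y)\le E_y\,d_{L/2}(X_s)$. By Lemma 2.4 and the bound $d_{L/2}\le 1$,
$$d_{L/2}\le C\min(1,V/T)^\alpha\le CT^{-\eta}\varphi_T .$$
Average over $s\in[0,L/2]$ and use $\lambda T^{-\eta}\le2L$. We obtain
$$\lambda\,d_L(y)\le C\,E_y\int_0^L\varphi_T(X_s)\,ds. \tag{3.2}$$

**3.** To estimate $\tilde N_n$ we may take $\xi_j=X_{jL}$. Let $J=\int_0^T\varphi_T(X_s)\,ds$. We have
$$\tilde N_n^q\le q\sum_{j\le n}d_L(\xi_{j-1})\tilde N_j^{q-1},$$
and $\tilde N_j$ is known at time $(j-1)L$. So (3.2) and the Markov property give $\lambda E\tilde N_n^q\le CE[J\tilde N_n^{q-1}]$. Hence $\lambda\|\tilde N_n\|_q\le C\|J\|_q$, and Lemma 2.5 concludes the proof. ∎

## 4 Polynomial moments of the approximation error

For an initial law $\nu$ we put $v=\nu(V)$, assumed finite. In the stationary case $\nu=\mu$ we put $v=1$ instead, whether or not $\mu(V)$ is finite.

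**Theorem 4.1.** *Suppose that Assumptions 2.1 and 2.2 hold. There is a constant $K$ with the following property. For every such $\nu$ and every measurable $f$ with $|f|_\eta<\infty$, there is a standard Brownian motion $W$, on an extension of the probability space, such that*
$$E_\nu\sup_{s\le t}|A_s-\sigma W_s|^q\le K\,|f|_\eta^q\,(t+v)\qquad\text{for all }t\ge0. \tag{4.1}$$

We begin with the moments of the blocks $Y_j'$ of Section 3. Put
$$\hat\sigma^2=L^{-1}\big(\mathrm{Var}\,Y_1'+2\,\mathrm{Cov}(Y_1',Y_2')\big).$$
This is non-negative, being the limit of $(nL)^{-1}\mathrm{Var}(Y_1'+\dots+Y_n')$.

**Lemma 4.2.** *Let $r=2$ if $q\le2$, and $r=2p$ if $q>2$. Then*
$$|EY_1'|\le C\lambda\,\frac LT,\qquad E|Y_1'|^r\le C\lambda^r\,\frac LT .$$
*If $q>2$, then also $|\hat\sigma-\sigma|\le C\lambda/\sqrt T$.*

*Proof.* We compare with the stationary blocks $Y_j$, using Proposition 3.1(a) and (3.1). Since all blocks are bounded by $2\lambda$, replacing $(Y_1',Y_2')$ by $(Y_1,Y_2)$ changes a moment of degree $k$ by at most $C\lambda^kL/T$. As $E_\mu Y_1=0$, the first bound follows. For the second it suffices to estimate $E_\mu|Y_1|^r$.

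**1.** For $k>q$, the identity $\frac{k-1}{p\alpha}+\frac{k\eta}\alpha=1+\frac{k/q-1}\alpha$ gives
$$\int_0^1\big(T^{1/p}\wedge u^{-1/(p\alpha)}\big)^{k-1}\big(T^\eta\wedge u^{-\eta/\alpha}\big)^k\,du=\int_0^1(u\vee T^{-\alpha})^{-1-(k/q-1)/\alpha}\,du\le C\,\frac{\lambda^k}T. \tag{4.2}$$

Suppose $q\le2$. We have $E_\mu Y_1^2\le2L\int_0^L|\gamma_g|$. By (2.4), the last integral is at most $C\lambda^2/T$. Here we use (2.3) and (4.2) with $k=2$ when $q<2$, and (2.5) when $q=2$.

**2.** Suppose $q>2$. Cut $[0,L]$ into $\lceil L\rceil$ equal intervals, whose length lies in $[1/2,1]$. Let $Z_i$ be the integrals of $g(X_s)$ over these intervals. We apply Rio's inequality (Theorem 7.1), using three facts.

- The mixing coefficients of $(Z_i)$ satisfy $a_j\le2\beta((j-1)/2)$ for $j\ge1$. Hence $a^{-1}(u)\le C(T^{1/p}\wedge u^{-1/(p\alpha)})$.
- We have $|Z_i|\le2T^\eta$, and $\|Z_i\|_{\alpha/\eta}\le C$ by Jensen's inequality. Hence we may take $Q(u)=C(T^\eta\wedge u^{-\eta/\alpha})$.
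- By (2.4) and (2.5), $\sum_{i,j}|\mathrm{Cov}(Z_i,Z_j)|\le2L\int_0^L|\gamma_g|\le CL$.

With (4.2) this gives $E_\mu|Y_1|^{2p}\le C(L^p+L\lambda^{2p}/T)$. The second term dominates, because $L^p\le T\le\lambda^{2p}/T$ and $L\ge1/2$.

**3.** Still for $q>2$, we have
$$E_\mu Y_1^2+2E_\mu Y_1Y_2=E_\mu(Y_1+Y_2)^2-E_\mu Y_1^2=2L\int_0^\infty w(s)\gamma_g(s)\,ds,$$
where $w(s)=\min(1,(2-s/L)_+)$. Since $w=1$ on $[0,L]$, the bounds (2.4), (2.5) and (3.1) give
$$|\hat\sigma^2-\sigma^2(g)|\le C\frac{\lambda^2}T+2\int_L^\infty|\gamma_g|\le C\frac{\lambda^2}T+C\beta(L)^{(1-2/q)/\alpha}\le C\frac{\lambda^2}T.$$
Next, $Q_{\tilde f}(u)=0$ for $u\ge\mu(V>T)$, and $\mu(V>T)\le CT^{-\alpha}$. So (2.4) and (2.5) also give $\sigma^2(\tilde f)\le C\lambda^2/T$. We conclude using $|\sigma(f)-\sigma(g)|\le\sigma(\tilde f)$ and $|a-a'|^2\le|a^2-a'^2|$ for $a,a'\ge0$. ∎

For two continuous processes on a compact interval, or two random vectors, let $\mathcal D_r$ be the infimum over all couplings of the $L^r$ norm of their uniform distance. This is a Wasserstein distance between their laws, so it satisfies the triangle inequality. When the laws depend measurably on a parameter, optimal couplings can be chosen measurably. See Villani (2009), Chapter 6 and Corollary 5.22.

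*Proof of Theorem 4.1.* By homogeneity we may assume $|f|\le V^\eta$.

**1.** We first show that under $P_x$, on an interval $[0,T]$ with $T\ge1$,
$$\mathcal D_q(A,\sigma W)^q\le C\,(T+V(x)). \tag{4.3}$$
Take $n=\lceil T^\alpha\rceil$ and $L=T/n$, so that $T^{1/p}/2\le L\le T^{1/p}$. Let $S$ and $S'$ be the polygonal lines whose values at time $jL$ are $\sum_{i\le j}Y_i$ and $\sum_{i\le j}(Y_i'-EY_1')$ respectively.

We have $|\tilde f|\le2\varphi_T$ and $T\mu(|\tilde f|)\le T^{1+\eta-\alpha}\mu(V^\alpha)=C\lambda$. Realising the $Y_j$ as the block integrals of $g(X_s)$, we get
$$\sup_{s\le T}|A_s-S(s)|\le2\int_0^T\varphi_T(X_s)\,ds+C\lambda .$$
Lemma 2.5 therefore gives $\mathcal D_q(A,S)\le C(T+V(x))^{1/q}$. The same bound holds for $\mathcal D_q(S,S')$, by Proposition 3.1(b) and because $n|EY_1'|\le C\lambda$.

If $q\le2$, apply Doob's inequality separately to the even and the odd terms, which form two independent-summand sequences. This gives
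$$\big\|\sup_{s\le T}|S'(s)|\big\|_2\le C\sqrt n\,\|Y_1'\|_2\le C\lambda .$$

If $q>2$, Proposition 7.3, Brownian scaling and Lemma 4.2 give
$$\mathcal D_{2p}(S',\hat\sigma W)\le Cn^{1/(2p)}\|Y_1'\|_{2p}\le C\lambda,\qquad\mathcal D_q(\hat\sigma W,\sigma W)\le C|\hat\sigma-\sigma|\sqrt T\le C\lambda .$$
Since $\lambda^q=T$, this proves (4.3) in both cases.

**2.** For the stationary case we need the variant
$$\mathcal D_q(A,\sigma W)^q\le C\,T\,V^\alpha(x). \tag{4.4}$$
If $V(x)\le T$, it follows from (4.3). Let $V(x)>T$. Since $\eta q<1$, Jensen's inequality and (2.1) give
$$E_x\Big(\int_0^TV^\eta(X_s)\,ds\Big)^q\le T^q(V(x)+bT)^{\eta q}.$$
Hence $\mathcal D_q^q\le CT^qV^{\eta q}(x)$, while (4.3) gives $\mathcal D_q^q\le CV(x)$. The geometric mean of these two bounds, with weights $1/q$ and $1-1/q$, is (4.4).

**3.** Finally we paste the couplings together. Put $t_0=0$, $t_k=2^{k-1}v$ and $T_k=t_k-t_{k-1}\ge1$. For each $k$ choose, measurably in $y$, a coupling on $[0,T_k]$ of $A$ under $P_y$ with a Brownian motion, optimal for $\mathcal D_q(A,\sigma W)$. Let $\Pi_k(y,a,dw)$ be the conditional law of the Brownian path given $A=a$.

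Put $A^{(k)}=(A_{t_{k-1}+s}-A_{t_{k-1}})_{s\le T_k}$. Given $X$, draw the paths $W^{(k)}\sim\Pi_k(X_{t_{k-1}},A^{(k)},\cdot)$ independently. Condition on $(X_s)_{s\le t_{k-1}}$ and $W^{(1)},\dots,W^{(k-1)}$. By the Markov property, $(A^{(k)},W^{(k)})$ then follows the chosen coupling with $y=X_{t_{k-1}}$. Thus the $W^{(k)}$ are independent Brownian motions, and their concatenation $W$ is a Brownian motion.

Let $\Delta_k=\sup_{s\le T_k}|A^{(k)}_s-\sigma W^{(k)}_s|$. By (4.3) and (2.1),
$$E_\nu\Delta_k^q\le C\big(T_k+E_\nu V(X_{t_{k-1}})\big)\le Ct_k .$$
In the stationary case the same bound follows from (4.4). Given $t$, let $k\ge1$ be minimal with $t_k\ge t$, so that $t_k\le2t+v$. Then
$$\Big\|\sup_{s\le t}|A_s-\sigma W_s|\Big\|_q\le\sum_{i\le k}\|\Delta_i\|_q\le Ct_k^{1/q},$$
which is (4.1). ∎

## 5 Polynomial deviation inequality

For $\Gamma\subset C[0,t]$, let $\Gamma^y$ be the set of paths at uniform distance at most $y$ from $\Gamma$. Put $\Psi^*(z)=P(\sup_{s\le1}|W_s|\ge z)$. When $\sigma=0$, the Gaussian terms in (5.2) are read as $0$.

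**Theorem 5.1.** *Suppose that Assumptions 2.1 and 2.2 hold. Let $|f|_\eta<\infty$ and $t>0$, and let $\nu$, $v$ and $K$ be as in Theorem 4.1. Put*
$$R(y)=K\,|f|_\eta^q\,\frac{t+v}{y^q}.$$

*(a) For every Borel set $\Gamma\subset C[0,t]$ and every $y>0$,*
$$P_\nu(A\in\Gamma)\le P(\sigma W\in\Gamma^y)+R(y),\qquad P(\sigma W\in\Gamma)\le P_\nu(A\in\Gamma^y)+R(y). \tag{5.1}$$

*(b) For all $0<\delta<\varepsilon$,*
$$\Psi\Big(\frac{(\varepsilon+\delta)\sqrt t}\sigma\Big)-R(\delta t)\le P_\nu\Big(\Big|\frac1t\int_0^tf(X_s)\,ds-\mu(f)\Big|\ge\varepsilon\Big)\le\Psi\Big(\frac{(\varepsilon-\delta)\sqrt t}\sigma\Big)+R(\delta t). \tag{5.2}$$
*The same bounds hold for $P_\nu(\sup_{s\le t}|A_s|\ge\varepsilon t)$, with $\Psi^*$ in place of $\Psi$. In particular, if $q\le2$, this probability is at most $R(\varepsilon t)$.*

*Proof.* By Theorem 4.1 and Markov's inequality, $\sup_{s\le t}|A_s-\sigma W_s|\le y$ outside an event of probability at most $R(y)$. This gives (a). For (b), take $y=\delta t$ and the sets $\{|w_t|\ge z\}$ or $\{\sup_{s\le t}|w_s|\ge z\}$. When $\sigma=0$, let $\delta\uparrow\varepsilon$. ∎

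**Remark 5.2.** To recover (1.1), take $\eta=0$, $\nu=\delta_x$ and $\delta=\varepsilon/2$. Then use $t+V(x)\le2tV(x)$ for $t\ge1$, together with $\sigma\le C\|f\|_\infty$ and $\Psi(z)\le Cz^{-2(p-1)}$. Note that in (5.2) the starting point contributes $V(x)t^{-p}$, against $V(x)t^{1-p}$ in (1.1), for every $p>1$.

Since the bounds are two-sided, they identify moderate deviation probabilities up to a factor $1+o(1)$.

**Corollary 5.3.** *Let $q>2$, $\sigma>0$ and $0<\kappa<q-2$. As $t\to\infty$, uniformly in $0\le z\le\sqrt{\kappa\log t}$,*
$$P_\nu\big(|A_t|\ge z\sigma\sqrt t\big)\sim\Psi(z),\qquad P_\nu\Big(\sup_{s\le t}|A_s|\ge z\sigma\sqrt t\Big)\sim\Psi^*(z).$$

*Proof.* Use (5.1) with $y=\sigma\sqrt t/\log t$. In the stated range, $\Psi(z\pm1/\log t)\sim\Psi(z)$ and $\Psi(z)\ge t^{-\kappa/2-o(1)}$, whereas $R(y)=t^{1-q/2+o(1)}$. The same argument applies to $\Psi^*$, which is continuous, positive and equivalent to $2\Psi$ at infinity. ∎

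The drift condition is slightly stronger than the mixing rate $s^{1-p}$ used in earlier work. For stationary processes and bounded functions, this rate alone suffices for the deviation inequality.

**Proposition 5.4.** *In place of Assumptions 2.1 and 2.2, suppose only that $X$ has an invariant probability $\mu$ with $\beta(s)\le Cs^{1-p}$ for some $p>2$. Then (5.1) and (5.2) hold for $\nu=\mu$, bounded $f$ and $t\ge1$, with $R(y)=K\|f\|_\infty^p\,t\,y^{-p}$.*

*Proof.* Let $|f|\le1$. It suffices to find, for each $y$, a coupling with
$$P\Big(\sup_{s\le t}|A_s-\sigma W_s|>Cy\Big)\le Cty^{-p}.$$
This is trivial if $y^p<t$. If $y>t$, then $|A_s|\le2y$ on $[0,t]$, and
$$P\Big(\sigma\sup_{s\le t}|W_s|>y\Big)\le Ct^{p-1}y^{2-2p}\le Cty^{-p}.$$

Let $t^{1/p}\le y\le t$. Run the construction of Section 3 with $\xi_0=\xi_0'\sim\mu$ and
$$\eta=0,\quad\alpha=1-1/p,\quad g=f-\mu(f),\quad\tilde f=0,\quad T=y^p,\quad n=\lceil t/y\rceil,\quad L=t/n.$$
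Then $\lambda=y$. In this situation the proof of Lemma 4.2 uses only the bound on $\beta$.

We have $\sup_{s\le t}|A_s-S(s)|\le4y$ and $n|EY_1'|\le Cy$. By Proposition 3.1(a), the first $n$ blocks $Y_j$ and $Y_j'$ agree except with probability $Ct/T$. Proposition 7.3 with $r=2p$ couples $S'$ and $\hat\sigma W$ within distance $y$, except with probability
$$Cn\,E|Y_1'|^{2p}y^{-2p}\le Ct/T.$$
Finally, by Doob's inequality, $|\hat\sigma-\sigma|\sup_{s\le t}|W_s|\le y$ except with probability $Ct/T$. Gluing these couplings gives the claim. ∎

## 6 Examples

### 6.1 Multi-dimensional diffusions

Consider $dX_t=\mathsf b(X_t)\,dt+d\tilde W_t$ in $\mathbb R^d$, where $\tilde W$ is a Brownian motion and $\mathsf b$ is bounded and Lipschitz. Suppose that $\langle\mathsf b(x),x\rangle\le-r_0$ for large $|x|$, with $r_0>d/2$. The transition densities are continuous and positive, so Assumption 2.1 holds and compact sets are petite. For $V(x)=(1+|x|^2)^p$,
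$$\mathcal AV(x)=2p\,V^{1-1/p}(x)\Big(\langle\mathsf b(x),x\rangle+\frac d2+(p-1)\frac{|x|^2}{1+|x|^2}\Big).$$
By Itô's formula, Assumption 2.2 holds whenever $1<p<r_0-d/2+1$.

If $|f(x)|\le(1+|x|^2)^{a/2}$ with $a\ge0$, take $\eta=a/(2p)$. Theorems 4.1 and 5.1 then apply for every $q$ with
$$1<q<\frac{2r_0-d+2}{2+a}.$$

### 6.2 A jump process for which the bounds are sharp

We use a continuous-time version of the renewal chain which also provides lower bounds in Dedecker, Gouëzel and Merlevède (2018) and in Cuny, Dedecker and Merlevède (2018).

Let $E=\{0,1,2,\dots\}$, with exponential holding times of mean one. From $k\ge1$ the process jumps to $k-1$. From $0$ it jumps to $k\ge1$ with probability $\pi_k$, where $\sum_k\pi_kk^p<\infty$. Both assumptions hold with $B=\{0\}$ and $V(k)=(1+k)^p$, since $\mathcal AV(k)\le-pk^{p-1}$ for $k\ge1$. Take $f=V^\eta1_{\{k\ge1\}}$ and write $\bar\pi(M)=\sum_{k\ge M}\pi_k$.

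**Proposition 6.1.** *Let $q>2$. There are positive constants $c_0,c_1$ such that the following holds for all large even $M$, with $y_M=c_1M^{p/q}$.*

*(a) For $t\ge M$, $\;P_0(\sup_{s\le t}|A_s|\ge y_M)\ge c_0\min(1,t\bar\pi(M))$.*

*(b) For every coupling, $\;E_M\sup_{s\le M}|A_s-\sigma W_s|^q\ge c_0V(M)$.*

*Moreover, given a positive function $\theta(t)\to0$, one can choose $\pi$ so that for every coupling*
$$\limsup_{t\to\infty}\frac{E_0\sup_{s\le t}|A_s-\sigma W_s|^q}{t\,\theta(t)}=\infty .$$

Thus neither term of $t+v$ in (4.1) can be replaced by one of smaller order. If $\bar\pi(M)\asymp M^{-p}(\log M)^{-2}$, part (a) gives the lower bound $c\,t\,y_M^{-q}(\log y_M)^{-2}$ for $M\le t\le M^p$. This matches the remainder in Theorem 5.1 up to the logarithm.

*Proof.* For large $M$ we have $f-\mu(f)\ge8c_1M^{p\eta}$ on $\{k>M/2\}$, for some $c_1>0$. From a state $k\ge M$, the process stays in this set during at least $M/2$ holding times. Their sum exceeds $M/4$ with probability at least $1/2$. Since $1+p\eta=p/q$,
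$$P_k(A_{M/4}\ge2y_M)\ge1/2,\qquad k\ge M. \tag{6.1}$$

Let $m=1+\sum_kk\pi_k$ be the mean length of a cycle, and let $\ell=\lfloor t/(4m)\rfloor$. One of the first $\ell$ jumps from $0$ lands in $[M,\infty)$ with probability
$$1-(1-\bar\pi(M))^\ell\ge c\min(1,t\bar\pi(M)).$$
Given that the first such jump is the $j$-th, with $j\le\ell$, its time has mean at most $jm\le t/4$. It therefore occurs before $t/2$ with conditional probability at least $1/2$. The strong Markov property and (6.1) give (a).

Since $y_M\ge c_1M$, we have $P(\sigma\sup_{s\le M}|W_s|\ge y_M/2)\le Ce^{-cM}$. Hence, for any coupling and any starting point,
$$E\sup_{s\le M}|A_s-\sigma W_s|^q\ge cM^p\Big(P\big(\sup_{s\le M}|A_s|\ge y_M\big)-Ce^{-cM}\Big). \tag{6.2}$$
Together with (6.1), this proves (b).

For the last claim we may assume $\theta(t)\ge1/t$. Choose even integers $M_i\uparrow\infty$ with $\theta(M_i)\le4^{-i}$. Put $\pi_{M_i}=2^{-i}M_i^{-p}$, and give the remaining mass to $1$. By (a), the right side of (6.2) at $M=M_i$ is at least $c2^{-i}M_i$ for large $i$. This is at least $c2^iM_i\theta(M_i)$. ∎

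## 7 Appendix

### 7.1 Inequalities for sums

We quote two results. The first is Théorème 6.3 of Rio (2000), applied to a finite sequence extended by zeros.

**Theorem 7.1 (Rio).** *Let $r>2$ and let $Z_1,\dots,Z_k$ be centred variables in $L^r$. Let $Q$ dominate the generalised inverses of the functions $z\mapsto P(|Z_i|>z)$. Put $a_0=1$, and for $j\ge1$ let*
$$a_j=2\sup|P(F\cap F')-P(F)P(F')|,$$
*the supremum being over all $i$, all $F\in\sigma(Z_l,\,l\le i)$ and all $F'\in\sigma(Z_l,\,l\ge i+j)$. Put $a^{-1}(u)=\#\{0\le j<k:a_j>u\}$. Then*
$$E\Big|\sum_iZ_i\Big|^r\le C_r\Big(\sum_{i,j}|\mathrm{Cov}(Z_i,Z_j)|\Big)^{r/2}+C_r\,k\int_0^1a^{-1}(u)^{r-1}Q^r(u)\,du .$$

The second is due to Sakhanenko (1985). See also Sakhanenko (2006) and the account in Götze and Zaitsev (2008).

**Theorem 7.2 (Sakhanenko).** *Let $r>2$ and let $Z_1,\dots,Z_k$ be independent centred variables in $L^r$. They can be coupled with independent centred Gaussian variables $Z_i^*$ having the same variances, in such a way that*
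$$E\max_{j\le k}\Big|\sum_{i\le j}(Z_i-Z_i^*)\Big|^r\le C_r\sum_{i\le k}E|Z_i|^r .$$

In both theorems $C_r$ depends only on $r$. The next proposition puts the conditioning argument of Berkes, Liu and Wu (2014) in a non-asymptotic form.

**Proposition 7.3.** *Let $r>2$. Let $(\xi_j)_{j\ge0}$ be i.i.d. with values in $E$, and let $(U_j)$ be an independent sequence of i.i.d. uniform variables. Let $G$ be bounded and measurable, and suppose that $Y_j=G(\xi_{j-1},\xi_j,U_j)$ is centred. Let $S$ be the polygonal line with $S(j)=Y_1+\dots+Y_j$, and put $s^2=EY_1^2+2EY_1Y_2$. Then, on $[0,n]$,*
$$\mathcal D_r(S,sW)\le C_r\,n^{1/r}\|Y_1\|_r .$$

*Proof.* We may assume $n=3\ell$. For random vectors indexed by $k=1,\dots,\ell$, we write $\approx$ when their distance $\mathcal D_r$ is at most $C_rn^{1/r}\|Y_1\|_r$. We repeatedly use $E\max_k|Z_k|^r\le\sum_kE|Z_k|^r$.

**1.** Put $\omega_i=\xi_{3i}$ and $\zeta_i=S(3i)-S(3i-3)$. Given $\omega=(\omega_i)$, the $\zeta_i$ are independent. When $(\omega_{i-1},\omega_i)=(y,z)$, the conditional law of $\zeta_i$ is that of
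$$H_1(y)+Y_2+H_2(z),\qquad H_1(y)=G(y,\xi_1,U_1),\quad H_2(z)=G(\xi_2,z,U_3).$$
Its mean is $m_1(y)+m_2(z)$, where $m_i(y)=EH_i(y)$. The variables $H_1(y)$ and $H_2(z)$ are independent. So its variance also splits, as $v_1(y)+v_2(z)$, with
$$v_1(y)=\mathrm{Var}\,H_1(y)+2\,\mathrm{Cov}(H_1(y),Y_2),\qquad v_2(z)=\mathrm{Var}(Y_2+H_2(z)).$$
Put $m=m_1+m_2$ and $\bar v=v_1+v_2$. Taking $z=y$ shows that $\bar v\ge0$. By Jensen's inequality, $m_i(\omega_0)$ and $|v_i(\omega_0)|^{1/2}$ have $L^r$ norm at most $C\|Y_1\|_r$.

**2.** Apply Theorem 7.2 conditionally on $\omega$, with a measurable choice of couplings, and integrate. With $W$ independent of $\omega$, we obtain
$$\big(S(3k)\big)_k\approx\Big(\sum_{i\le k}\big(m_1(\omega_{i-1})+m_2(\omega_i)\big)+W(\tau_k)\Big)_k,\qquad\tau_k=\sum_{i\le k}\big(v_1(\omega_{i-1})+v_2(\omega_i)\big).$$

Put $\bar\tau_k=\sum_{i\le k}\bar v(\omega_i)$. Then $\tau_k-\bar\tau_k=v_1(\omega_0)-v_1(\omega_k)$. Given $\omega$, the difference $W(\tau_k)-W(\bar\tau_k)$ is therefore centred Gaussian with variance $|v_1(\omega_0)-v_1(\omega_k)|$. Likewise, the sum of the means differs from $\sum_{i\le k}m(\omega_i)$ by $m_1(\omega_0)-m_1(\omega_k)$. Hence
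$$\big(S(3k)\big)_k\approx\Big(\sum_{i\le k}m(\omega_i)+W(\bar\tau_k)\Big)_k .$$

**3.** The right side is a random walk with i.i.d. centred steps. Each step has the law of $m(\omega_1)+\bar v(\omega_1)^{1/2}Z$, with $Z$ standard normal and independent of $\omega_1$. Its $L^r$ norm is at most $C_r\|Y_1\|_r$. Since $\mathrm{Cov}(\zeta_1,\zeta_2)=\mathrm{Cov}(m_2(\omega_1),m_1(\omega_1))$, its variance is
$$\mathrm{Var}\,m(\omega_1)+E\bar v(\omega_1)=\mathrm{Var}\,\zeta_1+2\,\mathrm{Cov}(\zeta_1,\zeta_2)=3s^2 .$$
A second application of Theorem 7.2 gives $(S(3k))_k\approx(sW_{3k})_k$.

Finally, $s^2\le3\|Y_1\|_r^2$. So each of $S$ and $sW$ is within $C_rn^{1/r}\|Y_1\|_r$, for $\mathcal D_r$, of the linear interpolation of its values at the multiples of $3$. This completes the proof. ∎

### 7.2 Transition densities and irreducible skeletons

For completeness we prove the implication used in Remark 2.3.

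**Proposition 7.4.** *Let $X$ be positive Harris recurrent. Suppose that $P_t(x,dy)=p_t(x,y)\Lambda(dy)$ for all $t>0$, with $\Lambda$ $\sigma$-finite and $(t,x,y)\mapsto p_t(x,y)$ measurable. Then Assumption 2.1 holds with $\psi=\mu$.*

*Proof.* Invariance gives $\mu\ll\Lambda$. Harris recurrence gives $\mu\ll\int_0^\infty P_s(y,\cdot)\,ds$ for every $y$. Hence, for every $y$, we have $\int_0^\infty p_s(y,w)\,ds>0$ for $\mu$-almost every $w$. Choose a finite measure $\Lambda'\le\Lambda$ equivalent to $\Lambda$, and put
$$\hat p_t(y,z)=\frac1t\int\Lambda'(dw)\int_0^t\big(p_s(y,w)\wedge1\big)\big(p_{t-s}(w,z)\wedge1\big)\,ds .$$
The Chapman–Kolmogorov equation gives $P_t(y,dz)\ge\hat p_t(y,z)\Lambda(dz)$. The function $t\mapsto\hat p_t(y,z)$ is continuous on $(0,\infty)$, by the continuity of convolutions and dominated convergence. By Fubini's theorem, it is not identically zero for $\mu\otimes\mu$-almost every $(y,z)$.

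So there is a compact interval $I\subset(0,\infty)$ with rational endpoints and length $h>0$ such that
$$D=\Big\{(y,z):\min_{t\in I}\hat p_t(y,z)>0\Big\}$$
has positive $\mu\otimes\mu$ measure.

Let $x\in E$ and $\mu(F)>0$. The integral
$$\iint_DP_s(x,dy)\,\Lambda(dz)\,P_u(z,F)$$
becomes positive when integrated over $s,u>0$. It is therefore positive for some $s$ and $u$. Choose an integer $k$ with $kh-s-u\in I$. Then
$$P_{kh}(x,F)\ge\iint_DP_s(x,dy)\,\hat p_{kh-s-u}(y,z)\,\Lambda(dz)\,P_u(z,F)>0. \qquad ∎$$

## References

Bashtova, E. and Shashkin, A. (2020). Strong Gaussian approximation for cumulative processes with heavy tails. arXiv:2007.15481.

Berbee, H. (1979). *Random walks with stationary increments and renewal theory.* Mathematical Centre Tracts 112, Amsterdam.

Berkes, I., Liu, W. and Wu, W. B. (2014). Komlós–Major–Tusnády approximation under dependence. *Ann. Probab.* 42, 794–817.

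Cuny, C., Dedecker, J. and Merlevède, F. (2018). On the Komlós, Major and Tusnády strong approximation for some classes of random iterates. *Stochastic Process. Appl.* 128. arXiv:1706.08282.

Dedecker, J., Gouëzel, S. and Merlevède, F. (2018). Large and moderate deviations for bounded functions of slowly mixing Markov chains. *Stoch. Dyn.* 18. arXiv:1607.06224.

Dedecker, J., Merlevède, F. and Rio, E. (2023). Deviation inequalities for dependent sequences with applications to strong approximations. arXiv:2307.02255.

Douc, R., Fort, G. and Guillin, A. (2009). Subgeometric rates of convergence of $f$-ergodic strong Markov processes. *Stochastic Process. Appl.* 119, 897–923. arXiv:math/0605791.

Götze, F. and Zaitsev, A. Yu. (2008). Bounds for the rate of strong approximation in the multidimensional invariance principle. *Teor. Veroyatn. Primen.* 53.

Jirak, M. (2026a). Optimal nonuniform Berry–Esseen bound with sharp weak dependence. arXiv:2612.00524.

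Jirak, M. (2026b). Optimal Cramér-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.

Löcherbach, E. and Loukianova, D. (2011). Polynomial deviation bounds for recurrent Harris processes having general state space. arXiv:1103.5610.

Merlevède, F. and Rio, E. (2015). Strong approximation for additive functionals of geometrically ergodic Markov chains. *Electron. J. Probab.* 20.

Pengel, A. and Bierkens, J. (2021). Strong invariance principles for ergodic Markov processes. arXiv:2111.12603.

Rio, E. (2000). *Théorie asymptotique des processus aléatoires faiblement dépendants.* Springer.

Sakhanenko, A. I. (1985). Estimates in an invariance principle. *Trudy Inst. Mat.* 5, 27–44, Nauka, Novosibirsk.

Sakhanenko, A. I. (2006). Estimates in the invariance principle in terms of truncated power moments. *Sibirsk. Mat. Zh.* 47, 1355–1371.

Villani, C. (2009). *Optimal transport: old and new.* Springer.
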